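# The Green correspondence without idempotent completion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Carlson, Wang and Zhang prove a Green equivalence when a certain quotient category is idempotent complete. Without that hypothesis, Balmer and Dell'Ambrogio show that every object is a retract of an induced one. We prove that, for $p$-subgroups, a fixed direct power $M^{\oplus n}$ of every object is itself induced in the quotient category, where $n$ is an explicit power of $p$ depending only on the groups. For modules and complexes we determine exactly which collections of subgroups admit such a theorem. The multiplicity cannot be removed, even over $\mathbb Z$, and our bound is attained for subgroups of prime order.

## 1. Introduction

Let $H$ be a proper subgroup of a finite group $G$, and let $\mathfrak P$ be a nonempty collection of subgroups of $H$. A *family* is a set of subgroups closed under conjugation and passage to subgroups. We use three families in $H$:

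- $\mathfrak F$, generated by $\mathfrak P$;
- $\mathfrak Y$, generated by the groups $H\cap {}^gP$ with $P\in\mathfrak P$ and $g\notin H$;
- $\mathfrak X=\mathfrak F\cap\mathfrak Y$, generated by the groups $P_1\cap{}^gP_2$ with $P_i\in\mathfrak P$ and $g\notin H$.

Let $d$ be the largest integer such that $\mathfrak F$ contains a group of order $p^d$ for some prime $p$.

Let $\mathcal M$ be a Mackey 2-functor for $G$ [BD1]. It consists of additive categories $\mathcal M(K)$ for $K\le G$, with restriction, conjugation and two-sided adjoint induction functors satisfying the Mackey formula. It is *cohomological* if transfer after restriction is multiplication by the index on morphisms [BD3]. An additive category is *weakly idempotent complete* if every retract has a complement. All abelian and all triangulated categories have this property.

For any commutative ring $k$, the following are cohomological and weakly idempotent complete:

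- all $kK$-modules, the finitely generated ones, and the lattices;
- complexes of these, with any boundedness condition;
- their derived and homotopy categories, including the relative homotopy categories of [CWZ].

Compact genuine equivariant spectra form an idempotent complete example that is not cohomological.

For a collection $\mathfrak A$ of subgroups of $K$, an *$\mathfrak A$-object* is a retract of a finite sum of objects induced from members of $\mathfrak A$. These objects form a category $\mathcal M(K;\mathfrak A)$. We write $/\mathfrak A$ for the additive quotient by maps factoring through $\mathfrak A$-objects, and $\natural$ for idempotent completion. The functor under study is

$$
\operatorname{Ind}_H^G:\ \mathcal M(H;\mathfrak F)/\mathfrak X\longrightarrow \mathcal M(G;\mathfrak F)/\mathfrak X. \tag{1}
$$

We say that $M\in\mathcal M(G;\mathfrak F)$ *has a correspondent* if it lies in the essential image of (1). In the weakly idempotent complete case, this means that $M\oplus Z\cong\operatorname{Ind}L\oplus Z'$ for an $\mathfrak F$-object $L$ and $\mathfrak X$-objects $Z,Z'$.

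### Previous results

Green [G1, G2] proved that (1) is an equivalence in the classical Krull–Schmidt setting. Benson and Wheeler [BW] proved it for the category of all modules over a commutative ring.

Carlson, Wang and Zhang [CWZ, Theorems 6.1 and 8.2] proved it assuming that $\mathcal M(H)/\mathfrak X$ is idempotent complete. They verified this assumption for complexes of arbitrary modules and for complexes of finite length modules. Finitely generated modules over general rings are not covered.

Balmer and Dell'Ambrogio [BD2] proved, for every Mackey 2-functor, that (1) is an *equivalence up to retracts*: it is fully faithful, and every object of the target is a retract of an object in the image. They obtain an actual equivalence for Krull–Schmidt categories and for triangulated categories with coproducts.

There are also versions for abstract adjoint pairs [AK] and for Verdier quotients [Z]. Theorem D below shows that, without a splitting hypothesis, additive statements such as the one recalled in [Z, §1] must be read up to retracts.

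### New results

We replace "retract" by a uniformly bounded direct power. Nothing is assumed about the quotient categories.

**Theorem A.** *Suppose that $\mathfrak P$ consists of $p$-subgroups. Let $\mathcal M$ be any Mackey 2-functor with idempotent complete values, and put $n=|H|_p^{\,4(d+1)}$. Then $M^{\oplus n}$ has a correspondent for every $M\in\mathcal M(G;\mathfrak F)$.*

**Theorem B.** *Suppose that $\mathfrak P$ consists of $p$-subgroups, and that $\mathcal M$ is cohomological with weakly idempotent complete values. Then the same conclusion holds with $n=n_1\cdots n_d$, where*

$$
n_j=\max\{\,|N_H(Q):Q|_p \;:\; Q\in\mathfrak F\setminus\mathfrak X,\ |Q|=p^j\,\},
$$

*and $n_j=1$ if there is no such $Q$.*

**Theorem C.** *For an arbitrary collection $\mathfrak P$, the following are equivalent.*

1. *There are no $h\in H$ and primes $p\ne q$ such that the $p$-part and $q$-part of $h$ satisfy $\langle h_p\rangle\in\mathfrak F\setminus\mathfrak X$ and $\langle h_q\rangle\in\mathfrak Y\setminus\mathfrak X$.*
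2. *For every cohomological $\mathcal M$ with weakly idempotent complete values and every $M\in\mathcal M(G;\mathfrak F)$, the object $M^{\oplus |H|^d}$ has a correspondent.*
3. *Every finitely generated $\mathfrak F$-projective $\mathbb ZG$-module has a positive direct power with a finitely generated correspondent.*

Suppose that $D$ is any finite group whose order is divisible by two primes. Then condition 1 fails for $G=D\wr C_2$, $H=D\times D$ and $\mathfrak P=\{D\times1\}$. So the $p$-group hypothesis in Theorems A and B cannot be dropped. The multiplicities are also necessary.

**Theorem D.** *In both statements, $\mathfrak P=\{D\}$, $H=N_G(D)$, and all modules are finitely generated.*

1. *For each prime $p$ there is a commutative noetherian ring $k$ with the following property. For $m\ge2$, $G=\mathrm{AGL}_1(p^m)$ and $|D|=p$, there is a $D$-projective $kG$-module $M$ such that $M^{\oplus s}$ has a correspondent if and only if $p^{m-1}\mid s$. Here $p^{m-1}$ is exactly the constant of Theorem B.*
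2. *For each $d\ge3$ there are a group $G$, an elementary abelian subgroup $D$ of order $2^d$, and a $D$-projective $\mathbb ZG$-lattice $M$ such that $M^{\oplus s}$ has a correspondent only if $2^{d-2}\mid s$.*

*The same holds for complexes of finitely generated modules and for their ordinary homotopy and derived categories, with any boundedness condition.*

We also obtain new cases of the equivalence itself. Throughout, $K_0$ of an additive category is its split Grothendieck group. Put

$$
\Omega(\mathfrak A)=\operatorname{coker}\big(K_0\mathcal M(H)\to K_0((\mathcal M(H)/\mathfrak A)^\natural)\big).
$$

By Lemma 2.1(c), the idempotent completeness hypothesis of [CWZ] says exactly that $\Omega(\mathfrak X)=0$.

**Corollary E.**

1. *In Theorems A and B, the functor (1) is injective on $K_0$, with cokernel killed by $n$. It is an equivalence whenever $\Omega(\mathfrak X)$ has no $p$-torsion.*
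2. *Let $p$ be odd, let $\mathfrak P$ consist of $p$-subgroups, and suppose that $\mathfrak X=\{1\}$. Then (1) is an equivalence for lattices over $\mathbb Z$. This applies to every subgroup $D$ of order $p$, with $H=N_G(D)$.*

We do not claim that the constant of Theorem B is optimal for $d>1$, or that those of Theorems A and C are optimal.

The proofs identify an obstruction in $\Omega(\mathfrak X)$ and annihilate it using the Burnside ring. The induction techniques come from Swan [Sw], Conlon [Co] and Dress [D1, D2].

## 2. The obstruction

Categories are essentially small, after enlarging the universe if necessary. The following lemma collects standard cofinality and localization arguments.

**Lemma 2.1.** *Let $\mathcal D$ be weakly idempotent complete, and let $\mathcal E\subseteq\mathcal D$ be a full additive subcategory closed under retracts. Let $\Omega$ be the cokernel of $K_0\mathcal D\to K_0((\mathcal D/\mathcal E)^\natural)$.*

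*(a) If $A\cong B$ in $\mathcal D/\mathcal E$, then $A\oplus E\cong B\oplus E'$ for some $E,E'\in\mathcal E$.*

*(b) The sequence $K_0\mathcal E\to K_0\mathcal D\to K_0((\mathcal D/\mathcal E)^\natural)$ is exact.*

*(c) An object of $(\mathcal D/\mathcal E)^\natural$ is isomorphic to an object of $\mathcal D/\mathcal E$ if and only if its class in $\Omega$ vanishes.*

*(d) If $\mathcal D$ is idempotent complete, there is an injection $\Omega\to K_{-1}(\mathcal E)$, natural for additive functors of pairs $(\mathcal D,\mathcal E)$.*

*Proof.* Suppose that $i:A\to B$ has a left inverse $r$ in $\mathcal D/\mathcal E$. Factoring $1-ri$ through some $E'\in\mathcal E$ extends $i$ to a split monomorphism $A\to B\oplus E'$ in $\mathcal D$. Its complement is also a complement of $i$ in the quotient. If $i$ is invertible in the quotient, the complement vanishes there, so it lies in $\mathcal E$. This proves (a).

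Two objects of $(\mathcal D/\mathcal E)^\natural$ have the same class exactly when they become isomorphic after adding an object of $\mathcal D/\mathcal E$. So (a) gives (b). If $Z$ has class zero in $\Omega$, then $Z\oplus A\cong B$ for some $A,B\in\mathcal D$. The complement constructed above is then isomorphic to $Z$. This proves (c).

For (d), let $\mathcal T$ be the Verdier quotient $K^b(\mathcal D)/K^b(\mathcal E)$. The bounded homotopy category of an idempotent complete additive category is idempotent complete [BS], and its triangulated Grothendieck group is the split Grothendieck group of that category. Schlichting's localization theorem [Sch] therefore gives a natural exact sequence

$$
K_0\mathcal D\longrightarrow K_0^{\rm tri}(\mathcal T^\natural)\longrightarrow K_{-1}(\mathcal E).
$$

The functors $\mathcal D/\mathcal E\to\mathcal T\to K^b((\mathcal D/\mathcal E)^\natural)$ show that $K_0((\mathcal D/\mathcal E)^\natural)\to K_0^{\rm tri}(\mathcal T^\natural)$ is split injective. Hence the kernel of $K_0((\mathcal D/\mathcal E)^\natural)\to K_{-1}(\mathcal E)$ is exactly the image of $K_0\mathcal D$. ∎

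From now on, $\mathcal M$ has weakly idempotent complete values. Let $\mathfrak A,\mathfrak B$ be families in $H$, possibly empty. A map $\operatorname{Ind}_A^H a\to N$ factors through $\operatorname{Ind}_A^H\operatorname{Res}_A^HN$. So the Mackey formula gives:

$$
\text{every map from an $\mathfrak A$-object to a $\mathfrak B$-object factors through an $(\mathfrak A\cap\mathfrak B)$-object.} \tag{2}
$$

With $\mathfrak C=\mathfrak A\cap\mathfrak B$, it follows that

$$
(\mathcal M(H;\mathfrak A\cup\mathfrak B)/\mathfrak C)^\natural\simeq(\mathcal M(H;\mathfrak A)/\mathfrak C)^\natural\times(\mathcal M(H;\mathfrak B)/\mathfrak C)^\natural.
$$

Write $N_{\mathfrak A}$ and $N_{\mathfrak B}$ for the components of $N$, and define

$$
o=o_{\mathfrak A,\mathfrak B}:K_0\mathcal M(H;\mathfrak A\cup\mathfrak B)\to\Omega(\mathfrak C),\qquad [N]\mapsto[N_{\mathfrak A}].
$$

**Lemma 2.2.** *We have $o[N]=0$ if and only if $N_{\mathfrak A}$ is isomorphic to the image of an $\mathfrak A$-object of $\mathcal M(H)$. The kernel of $o$ is the sum of the images of $K_0\mathcal M(H;\mathfrak A)$ and $K_0\mathcal M(H;\mathfrak B)$.*

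*Proof.* An object that is a retract of an $\mathfrak A$-object modulo $\mathfrak C$ is itself an $\mathfrak A$-object. So the first claim follows from Lemma 2.1(c).

Both images lie in the kernel. Modulo these images, every class is the class of an object $N$, because each $(\mathfrak A\cup\mathfrak B)$-object is a summand of the sum of an $\mathfrak A$-object and a $\mathfrak B$-object. If $o[N]=0$, then both components of $N$ have class zero in $\Omega(\mathfrak C)$. Thus $N\cong A\oplus B$ modulo $\mathfrak C$, for an $\mathfrak A$-object $A$ and a $\mathfrak B$-object $B$. Now apply Lemma 2.1(a). ∎

Part (a) below is the theorem of [BD2]. We recall its short proof.

**Proposition 2.3.**

*(a) The functor (1) is an equivalence up to retracts. This remains true if $\mathfrak X$ is replaced by a family $\mathfrak X'$ with $\mathfrak X\subseteq\mathfrak X'\subseteq\mathfrak F$.*

*(b) For $M\in\mathcal M(G;\mathfrak F)$, the object $M^{\oplus s}$ has a correspondent if and only if $s\cdot o_{\mathfrak F,\mathfrak Y}[\operatorname{Res}M]=0$.*

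*Proof.* The Mackey formula gives three facts.

- Restriction from $G$ to $H$ takes $\mathfrak F$-objects to $(\mathfrak F\cup\mathfrak Y)$-objects.
- It takes $\mathfrak X$-objects to $\mathfrak Y$-objects. Indeed, if $a\notin H$, then $g$ and $ga$ are not both in $H$, so $H\cap{}^g(P_1\cap{}^aP_2)\in\mathfrak Y$.
- For an $\mathfrak F$-object $L$, we have $\operatorname{Res}\operatorname{Ind}L\cong L\oplus\partial L$ naturally. The unit is the first inclusion, and $\partial L$ is a $\mathfrak Y$-object.

Let $L,L'$ be $\mathfrak F$-objects. By the second fact and (2), the adjunction isomorphism

$$
\operatorname{Hom}_G(\operatorname{Ind}L,\operatorname{Ind}L')\cong\operatorname{Hom}_H(L,L')\oplus\operatorname{Hom}_H(L,\partial L')
$$

matches the maps factoring through $\mathfrak X$-objects on its two sides. The last summand vanishes modulo $\mathfrak X$, again by (2). So (1) is fully faithful.

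By transitivity of induction, every $\mathfrak F$-object of $\mathcal M(G)$ is a retract of an induced $\mathfrak F$-object. The same holds for $\mathfrak X'$-objects, so we may factor them out on both sides. This proves (a).

The functor $M\mapsto(\operatorname{Res}M)_{\mathfrak F}$ kills $\mathfrak X$-objects and takes $\operatorname{Ind}L$ naturally to $L$. It is therefore inverse to (1) after idempotent completion. Now (b) follows from Lemma 2.2. ∎

## 3. The action of the Burnside ring

We regard an element $x$ of the Burnside ring $A(H)$ as a function on subgroups, with $[S](K)=|S^K|$. We use the following consequence of Dress's description of the idempotents of localized Burnside rings [D1].

**Integrality.** *Let $f$ be a conjugation-invariant, integer-valued function on the subgroups of $H$. Then $|H|f\in A(H)$. If $f(K)$ depends only on the set of $p$-elements of $K$, then $|H|_pf\in A(H)$.*

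Indeed, in the second case $f(K)=f(O^\ell(K))$ for each prime $\ell\ne p$. So $f$ is an integral combination of idempotents of $A(H)_{(\ell)}$.

Let $\mathcal B(H)$ be the additive category of finite $H$-sets and group-completed spans. For $Z,L\in\mathcal M(H)$, the groups $\operatorname{Hom}_K(Z,L)$ form a Mackey functor $m_{Z,L}:\mathcal B(H)\to\mathrm{Ab}$ [BD3, Theorem 1.2 and §3]. Restrictions preserve composition. The transfer of $f$ is $\text{counit}\circ\operatorname{Ind}f\circ\text{unit}$, so naturality gives

$$
\operatorname{tr}(a\circ\operatorname{res}b)=\operatorname{tr}(a)\circ b,\qquad
\operatorname{tr}(\operatorname{res}a\circ b)=a\circ\operatorname{tr}(b). \tag{3}
$$

If $L$ is a $Q$-object, the counit $\operatorname{Ind}_Q^H\operatorname{Res}_Q^HL\to L$ splits. Thus $1_L=\operatorname{tr}_Q^H\alpha$ for some $\alpha$. This is Higman's criterion.

The functor $Z\mapsto m_{Z,L}(H/K)$ is represented by $\operatorname{Ind}_K^H\operatorname{Res}_K^HL$. Yoneda's lemma therefore gives a biadditive functor

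$$
\odot:\mathcal B(H)\times\mathcal M(H)\to\mathcal M(H),\qquad (H/K)\odot L=\operatorname{Ind}_K^H\operatorname{Res}_K^HL.
$$

Transitivity and the Mackey formula give isomorphisms, natural in $L$,

$$
(S\times T)\odot L\cong S\odot(T\odot L),
$$

$$
S\odot\operatorname{Ind}L\cong\operatorname{Ind}(\operatorname{Res}S\odot L),\qquad
(\operatorname{Ind}S)\odot L\cong\operatorname{Ind}(S\odot\operatorname{Res}L).
$$

Each functor $S\odot-$ preserves $\mathfrak A$-objects. Hence $A(H)$ acts on the $K$-groups of all the subquotients of $\mathcal M(H)$ considered above, and $o$ is $A(H)$-linear.

For $Q\le H$, put

$$
\mathcal L_Q=\big(\mathcal M(H;Q)/\{\text{proper subgroups of }Q\}\big)^\natural.
$$

Suppose that $\mathfrak A'\subseteq\mathfrak A$ are families, and that every proper subgroup of a member of $\mathfrak A\setminus\mathfrak A'$ lies in $\mathfrak A'$. Then (2) gives

$$
(\mathcal M(H;\mathfrak A)/\mathfrak A')^\natural\simeq\prod_Q\mathcal L_Q, \tag{4}
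$$

where $Q$ runs over the conjugacy classes in $\mathfrak A\setminus\mathfrak A'$.

Say that $x\in A(H)$ *vanishes above $Q$* if $x(K)=0$ whenever $Q\trianglelefteq K$ and $K/Q$ is cyclic.

**Lemma 3.1.**

*(a) If $x$ vanishes above $Q$, then $x^2$ annihilates $K_0\mathcal L_Q$ and $K_{-1}\mathcal L_Q$.*

*(b) Suppose that $\mathcal M$ is cohomological and $Q\ne1$. Then $\mathcal L_Q=0$ unless $Q$ is a $p$-group for some $p$. In that case, $x$ annihilates $K_0\mathcal L_Q$ provided that $x(K)=0$ whenever $Q\trianglelefteq K$ and $K/Q$ is a cyclic $p'$-group.*

*Proof.* **Step 1: reduction to $Q$ normal.** If $Q$ is not normal, apply Proposition 2.3(a) to $N_H(Q)<H$ and $\{Q\}$, with $\mathfrak X'$ the family of proper subgroups of $Q$. Induction identifies the categories $\mathcal L_Q$ formed in the two groups, and it intertwines the actions of $\operatorname{Res}x$ and $x$.

So assume that $Q\trianglelefteq H$, and put $W=H/Q$. If $Q\not\le K$, then $H/K$ acts as zero on $\mathcal L_Q$. Thus $A(H)$ acts through the ring homomorphism $A(H)\to A(W)$ given by $S\mapsto S^Q$. The image of $x$ takes the value $x(K)$ at $K/Q$.

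**Step 2: extension to lattices.** Let $R=\mathbb Z$. If $p$ annihilates all morphisms of $\mathcal L_Q$, we also allow $R=\mathbb F_p$.

Linearization identifies the full subcategory of $R\otimes\mathcal B(W)$ on the free $W$-sets with the category of finitely generated free $RW$-modules. So $F\odot L$ is defined for such a module $F$ and $L\in\mathcal L_Q$. For an $RW$-lattice $U$ with a free presentation $F_1\to F_0\to U\to 0$, set

$$
U\odot L=\operatorname{coker}(F_1\odot L\to F_0\odot L).
$$

We claim the following.

- (i) This cokernel exists. By comparison of presentations, it is then functorial in $U$ and $L$.
- (ii) The functor $-\odot L$ takes short exact sequences of lattices to split exact sequences.
- (iii) For a $W$-set $S$, the sequence $(W\times W\times S)\odot L\to(W\times S)\odot L\to S\odot L\to0$ is a cokernel sequence. Here the first map is the difference of the two projections.

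Claim (iii) gives $R[S]\odot L\cong S\odot L$, naturally in $L$.

All three claims are properties of the functor $\Phi_L=-\odot L:\mathcal B(W)\to\mathcal L_Q$. They pass to retracts of functors, because $\mathcal L_Q$ is idempotent complete. In particular, we may assume that $L\in\mathcal M(H;Q)$.

The functor $\Phi_L(W\times-)$ has all three properties. Indeed, it is the composite of linearization with $U\mapsto(RW\otimes_RU)\odot L$, and $RW\otimes_R-$ turns short exact sequences of lattices into split exact sequences of free modules.

It remains to show that $\Phi_L$ is a retract of $\Phi_L(W\times-)$. We use Dress's argument [D2]. Write $1_L=\operatorname{tr}\alpha$ with $\alpha\in m_{L,L}(W)$, and let $\alpha_S$ be the restriction of $\alpha$ along $W\times S\to W$. Consider

$$
m_{Z,L}(S)\xrightarrow{\ \operatorname{res}\ }m_{Z,L}(W\times S)\xrightarrow{\ f\,\mapsto\,\operatorname{tr}(\alpha_S\circ f)\ }m_{Z,L}(S).
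$$

By (3) and the Mackey formula, both maps commute with restrictions and transfers in $S$, both are natural in $Z$, and their composite is the identity. Yoneda's lemma gives the required retraction.

**Step 3: conclusion.** By (ii) and the additivity theorem, which also holds for $K_{-1}$ [Sch], the action of $A(W)$ on $K_0\mathcal L_Q$ and $K_{-1}\mathcal L_Q$ factors additively through $G_0(RW)$. This is the Grothendieck ring of $RW$-lattices with respect to all short exact sequences.

For (a), take $R=\mathbb Z$. The image of $x$ has zero character, so it lies in $I=\ker(G_0(\mathbb ZW)\to G_0(\mathbb QW))$. We have $I^2=0$ [Sw]. To recall why, $I$ is generated by classes of $\mathbb F_\ell W$-modules for primes $\ell$, and the product of such a class with a lattice depends only on the character of the lattice. So $x^2$ acts as zero.

For (b), let $Q'<Q$ and $1_L=\operatorname{tr}_Q^H\alpha$. Then $|Q:Q'|\,1_L=\operatorname{tr}_{Q'}^H\operatorname{res}\alpha$, which is zero in $\mathcal L_Q$. If $Q$ does not have prime power order, its Sylow subgroups are proper and their indices have greatest common divisor $1$. So $\mathcal L_Q=0$. If $Q$ is a $p$-group, then $p$ annihilates $\mathcal L_Q$, and we take $R=\mathbb F_p$. The image of $x$ in $G_0(\mathbb F_pW)$ has zero Brauer character, so it is zero. ∎

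## 4. Proof of Theorem A

In this section $\mathcal M$ has idempotent complete values, and all families consist of $p$-subgroups of order at most $p^d$. Put $c=2(d+1)$ and $t=|H|_p$.

**Lemma 4.1.** *Let $\mathfrak A'\subseteq\mathfrak A$ be families, and suppose that $x$ vanishes above every $Q\in\mathfrak A\setminus\mathfrak A'$.*

*(a) The subgroup $x^cK_0\mathcal M(H;\mathfrak A)$ lies in the image of $K_0\mathcal M(H;\mathfrak A')$.*

*(b) If $\mathfrak A'$ is empty, then $x^c\,\Omega(\mathfrak A)=0$.*

*Proof.* For $0\le j\le d+1$, put $\mathfrak A_j=\mathfrak A'\cup\{Q\in\mathfrak A:|Q|<p^j\}$. For $j\le d$, put $\mathcal E_j=(\mathcal M(H;\mathfrak A_{j+1})/\mathfrak A_j)^\natural$. By (4) and Lemma 3.1(a), $x^2$ annihilates $K_0\mathcal E_j$ and $K_{-1}\mathcal E_j$. Applying Lemma 2.1(b) at each of the $d+1$ steps proves (a).

For (b), put $\mathcal D_j=(\mathcal M(H)/\mathfrak A_j)^\natural$. Then $\mathcal D_0\simeq\mathcal M(H)$ and $(\mathcal D_j/\mathcal E_j)^\natural\simeq\mathcal D_{j+1}$. By Lemma 2.1(d), the cokernel of $K_0\mathcal D_j\to K_0\mathcal D_{j+1}$ embeds $A(H)$-linearly in $K_{-1}\mathcal E_j$. So $x^2$ annihilates it. The group $\Omega(\mathfrak A)$ is the cokernel of the composite of these $d+1$ maps. ∎

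By Lemma 2.2 and Proposition 2.3(b), Theorem A follows from the next statement.

**Proposition 4.2.** *For every $\xi\in K_0\mathcal M(H;\mathfrak F\cup\mathfrak Y)$, the class $t^{2c}\xi$ lies in the sum of the images of $K_0\mathcal M(H;\mathfrak F)$ and $K_0\mathcal M(H;\mathfrak Y)$.*

*Proof.* For a $p$-subgroup $P$, let $f_P(K)=1$ if $K$ has a normal Sylow $p$-subgroup conjugate to $P$, and let $f_P(K)=0$ otherwise. Put $f_\infty=1-\sum_Pf_P$, summing over conjugacy classes of $p$-subgroups. By the integrality statement, $tf_P$ and $tf_\infty$ lie in $A(H)$. We have

$$
t^{2c}=(tf_\infty)^{2c}+\sum_P(tf_P)^{2c}.
$$

A group with a normal $p$-subgroup and cyclic quotient has a normal Sylow $p$-subgroup. So $tf_\infty$ vanishes above every $p$-subgroup. By Lemma 4.1(a) with $\mathfrak A'$ empty, $(tf_\infty)^{2c}\xi=0$. It remains to treat each class $(tf_P)^{2c}\xi$.

Let $N=N_H(P)$, and let $f_P^N$ be the corresponding function for $N$. Counting fixed cosets shows that $t^{2c}f_P=\operatorname{Ind}_N^H(t^{2c}f_P^N)$. Hence

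$$
(tf_P)^{2c}\xi=\operatorname{Ind}_N^H\big((tf_P^N)^{2c}\operatorname{Res}_N^H\xi\big).
$$

We may therefore replace $H$ by $N$, and each family by its members contained in $N$, keeping $t$ and $c$ unchanged. So assume that $P\trianglelefteq H$.

Put $x=tf_P$ and

$$
\mathfrak T=\{Q\trianglelefteq P: P/Q\text{ is cyclic}\}.
$$

Then $x$ vanishes above every $p$-subgroup outside $\mathfrak T$.

Consider the maximal members of $\mathfrak T\cap(\mathfrak F\cup\mathfrak Y)$. Let $\mathfrak A$ consist of all subgroups of those maximal members that lie in $\mathfrak F$. Let $\mathfrak B$ consist of all subgroups of the other maximal members. Since $P$ is normal, these are families. They satisfy

$$
\mathfrak A\subseteq\mathfrak F,\qquad\mathfrak B\subseteq\mathfrak Y,\qquad
\mathfrak T\cap(\mathfrak F\cup\mathfrak Y)\subseteq\mathfrak A\cup\mathfrak B,\qquad
\mathfrak T\cap\mathfrak A\cap\mathfrak B=\varnothing.
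$$

For the last equality, note that the subgroups between $Q\in\mathfrak T$ and $P$ form a chain. So $Q$ cannot lie in two different maximal members.

By Lemma 4.1(a), $x^c\xi$ is the image of some $\eta\in K_0\mathcal M(H;\mathfrak A\cup\mathfrak B)$. By Lemma 4.1(b) applied to $\mathfrak A\cap\mathfrak B$,

$$
o_{\mathfrak A,\mathfrak B}(x^c\eta)=x^c\,o_{\mathfrak A,\mathfrak B}(\eta)=0.
$$

By Lemma 2.2, $x^c\eta$ is a sum of classes coming from $\mathfrak A$-objects and $\mathfrak B$-objects. Its image is $x^{2c}\xi$, which therefore has the required form. ∎

## 5. The cohomological case

Let $\mathcal M$ be cohomological with weakly idempotent complete values. For $\mathfrak A\in\{\mathfrak F,\mathfrak Y\}$, put $\mathcal K_{\mathfrak A}=(\mathcal M(H;\mathfrak A)/\mathfrak X)^\natural$.

Let $\Sigma_j(\mathfrak A)$ be the set of $K\le H$ that have, for some prime $p$, a normal Sylow $p$-subgroup $Q\in\mathfrak A\setminus\mathfrak X$ with $|Q|=p^j$ and $K/Q$ cyclic. Put $\Sigma(\mathfrak A)=\bigcup_j\Sigma_j(\mathfrak A)$.

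**Lemma 5.1.** *If $x_j\in A(H)$ vanishes on $\Sigma_j(\mathfrak A)$ for $1\le j\le d$, then $x_1\cdots x_d$ annihilates $K_0\mathcal K_{\mathfrak A}$.*

*Proof.* Let $\mathfrak A_j$ consist of $\mathfrak X$ together with the members of $\mathfrak A$ whose order has at most $j$ prime factors, counted with multiplicity. Put $\mathcal K_j=(\mathcal M(H;\mathfrak A_j)/\mathfrak X)^\natural$. Since $1\in\mathfrak X$, we have $\mathcal K_0=0$.

By (4) and Lemma 3.1(b), $x_j$ annihilates $K_0((\mathcal K_j/\mathcal K_{j-1})^\natural)$ for $j\le d$. For $j>d$ this quotient is zero, because every member of $\mathfrak A$ is $G$-conjugate to a member of $\mathfrak F$. Now apply Lemma 2.1(b) repeatedly. ∎

We shall use the following observation.

**(†)** *If some $y\in A(H)$ acts as $n$ on $K_0\mathcal K_{\mathfrak F}$ and as $0$ on $K_0\mathcal K_{\mathfrak Y}$, then every $M^{\oplus n}$ has a correspondent.*

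Indeed, $n[(\operatorname{Res}M)_{\mathfrak F}]$ is then the image of $y[\operatorname{Res}M]\in K_0\mathcal M(H)$, so Proposition 2.3(b) applies.

### Proof of Theorem B

For $Q\in\mathfrak F\setminus\mathfrak X$, put $W_Q=N_H(Q)/Q$. By the integrality statement, there is $c_Q\in A(W_Q)$ with value $|W_Q|_p$ on $p'$-subgroups and value $0$ on all other subgroups. It is a combination of orbits whose stabilizers are $p'$-groups. Define

$$
b_j=\sum_Q\frac{n_j}{|W_Q|_p}\operatorname{Ind}_{N_H(Q)}^H\operatorname{Inf}_{W_Q}^{N_H(Q)}c_Q,
$$

where $Q$ runs over the conjugacy classes of members of $\mathfrak F\setminus\mathfrak X$ of order $p^j$.

Let $K\in\Sigma_j(\mathfrak F)$ have Sylow $p$-subgroup $Q'$. A coset $hN_H(Q)$ contributes to the value at $K$ of the summand indexed by $Q$ exactly when $h^{-1}Q'h=Q$. So $b_j(K)=n_j$. By Lemma 5.1, the element $z=\prod_j(n_j-b_j)$ annihilates $K_0\mathcal K_{\mathfrak F}$.

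Each $b_j$ is a combination of orbits $H/K$ for which every $p$-subgroup of $K$ lies in $\mathfrak F$. By the Mackey formula, such an orbit takes $\mathfrak Y$-objects to $\mathfrak X$-objects. So $z$ acts as $n=n_1\cdots n_d$ on $K_0\mathcal K_{\mathfrak Y}$. Apply (†) with $y=n-z$. ∎

### Proof of Theorem C

**1 ⇒ 2.** If $d=0$, then $\mathfrak F=\mathfrak X$ and there is nothing to prove. So let $d\ge1$.

We first show that $\Sigma(\mathfrak F)$ and $\Sigma(\mathfrak Y)$ are disjoint. A common member $K$ would have a normal Sylow $p$-subgroup $Q\in\mathfrak F\setminus\mathfrak X$ and a normal Sylow $q$-subgroup $Q'\in\mathfrak Y\setminus\mathfrak X$, both with cyclic quotient. If $p=q$, then $Q=Q'\in\mathfrak X$, which is impossible. If $p\ne q$, then $Q$ embeds in $K/Q'$ and $Q'$ embeds in $K/Q$. So $Q\times Q'$ is cyclic, contrary to condition 1.

Let $u\in A(H)$ be $|H|$ times the characteristic function of $\Sigma(\mathfrak F)$, and put $v=|H|-u$. By Lemma 5.1, $u^d$ annihilates $K_0\mathcal K_{\mathfrak Y}$ and $v^d$ annihilates $K_0\mathcal K_{\mathfrak F}$. Since $u^d+v^d=|H|^d$, we may apply (†) with $y=u^d$.

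**2 ⇒ 3** is immediate.

**3 ⇒ 1.** We use Green's theorem on zeros of characters [CR, (19.27)]. It says that the character of a $\mathbb Z_\ell H$-lattice that is projective relative to a subgroup $A$ vanishes at $h$, unless $h_\ell$ is conjugate into $A$.

Let $\mathfrak A$ be a family, and let $N$ be a finitely generated $\mathfrak A$-projective $\mathbb ZH$-module. Apply Green's theorem to the indecomposable summands of $\mathbb Z_\ell\otimes(N/\text{torsion})$. It follows that the character $\chi_N$ vanishes at $h$ whenever $\langle h_\ell\rangle\notin\mathfrak A$ for some prime $\ell$.

Suppose that $h$ violates condition 1. We may assume that $h=h_ph_q$. The module $M=\mathbb Z[G/\langle h\rangle]$ is a retract of $\mathbb Z[G/\langle h_p\rangle]\oplus\mathbb Z[G/\langle h_q\rangle]$, because the two indices in $\langle h\rangle$ are coprime. Both subgroups are $G$-conjugate to members of $\mathfrak F$, so $M$ is an $\mathfrak F$-object.

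If $M^{\oplus s}$ has a correspondent $L$, then restriction to $H$ gives

$$
\operatorname{Res}M^{\oplus s}\oplus Y\cong L\oplus Y'
$$

for some $\mathfrak Y$-objects $Y,Y'$. The characters of $Y$ and $Y'$ vanish at $h$, since $\langle h_p\rangle\notin\mathfrak Y$. The character of $L$ vanishes at $h$, since $\langle h_q\rangle\notin\mathfrak F$. But $\chi_M(h)>0$, so $s=0$. Thus condition 3 fails. ∎

### Proof of Corollary E

An equivalence up to retracts is injective on split Grothendieck groups. The other claims in part 1 follow from Theorems A and B and Proposition 2.3(b).

In part 2, the $\mathfrak X$-objects over $H$ are the finitely generated projective $\mathbb ZH$-modules. So Lemma 2.1(d) embeds $\Omega(\mathfrak X)$ in $K_{-1}(\mathbb ZH)$. By Carter's theorem [Ca], the latter group has the form $\mathbb Z^a\oplus(\mathbb Z/2)^b$. It has no $p$-torsion, so part 1 applies. ∎

In part 2, the hypothesis of [CWZ] fails whenever $H$ contains an element $h$ of order $pq$ for a prime $q\ne p$. Indeed, the stable endomorphism ring of $\mathbb Z$ is $\mathbb Z/|H|$. A lattice splitting its $p$-primary idempotent would have character value $1$ at $h$, by completing at $p$, and value $0$ at $h$, by completing at $q$.

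## 6. Proof of Theorem D

Both constructions use the additive group $V$ of a finite field and its multiplicative group $T$. All nonzero elements of $V$ are conjugate in $V\rtimes T$.

### 6.1. The bound of Theorem B is attained

**The ring.** Let $O$ be the ring of Witt vectors of $\overline{\mathbb F}_p$. Choose $f\in O[x,y]$ lifting an affine Weierstrass equation of an ordinary elliptic curve $E$ over $\overline{\mathbb F}_p$. Put

$$
k=O[x,y,z]/(f-pz).
$$

Then $k$ has no $p$-torsion, and $k[1/p]=O[1/p][x,y]$ has trivial Picard group. Also $k/p=R_0[z]$, where $R_0$ is a Dedekind domain with $\operatorname{Pic}R_0=E(\overline{\mathbb F}_p)$. The $p$-adic completion $\hat k$ is therefore a regular domain in which $p$ is a prime element. It follows that

$$
E(\overline{\mathbb F}_p)\cong\operatorname{Pic}(k/p)\cong\operatorname{Pic}\hat k\cong\operatorname{Pic}\hat k[1/p].
$$

Put $n=p^{m-1}$. Since $E$ is ordinary, there is an invertible $\hat k$-module $J$ of order $n$. The modules $J^{\oplus n}$ and $J\oplus J^{-1}$ are free. This holds over $R_0$ by Steinitz's theorem, hence over $k/p$, and it lifts to $\hat k$.

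**The module.** Take $V=\mathbb F_{p^m}$, $G=V\rtimes T$ and $D=\mathbb F_p$. Then $H=V\rtimes\mathbb F_p^\times$ and $\mathfrak X=\{1\}$. The constant of Theorem B is $n$.

With $e=n(p-1)$, we have

$$
\mathbb Q[G/D]\oplus\mathbb Q[G/T]^{\oplus e}\cong\mathbb QG\oplus\mathbb Q^{\oplus e}.
$$

Indeed, both characters have degree $p^{2m}-n$ and take the value $e$ at every nonidentity element. Define

$$
\hat M=J\otimes\big(\mathbb Z[G/D]\oplus\mathbb Z[G/T]^{\oplus e}\big)\ \oplus\ J^{-1}\otimes\mathbb ZG.
$$

Since $n\mid e$, the module $\hat M[1/p]$ is isomorphic to $\hat k[1/p]\otimes_{\mathbb Q}(\mathbb QG^{\oplus2}\oplus\mathbb Q^{\oplus e})$. In particular, it is extended from $k[1/p]$.

Formal gluing [St] identifies $k$-modules with triples consisting of a $\hat k$-module, a $k[1/p]$-module, and an isomorphism between their extensions to $\hat k[1/p]$. It yields a $kG$-module $M$ with $\hat k\otimes_kM\cong\hat M$.

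The module $M$ is finitely generated and $D$-projective. Indeed, finite generation and Higman's criterion can both be checked after the faithfully flat extension $k\to\hat k\times k[1/p]$. Here $|T|$ is invertible in $\hat k$, and $|G|$ is invertible in $k[1/p]$.

**The multiplicity.** Suppose that $M^{\oplus s}$ has a correspondent $L$. Modulo $\mathfrak X$, we have $\hat M\cong\operatorname{Ind}_H^G(J\otimes\mathbb Z[H/D])$. Full faithfulness of (1) over $\hat k$ and Lemma 2.1(a) give

$$
(\hat k\otimes_kL)\oplus Z\cong(J\otimes\mathbb Z[H/D])^{\oplus s}\oplus Z', \tag{5}
$$

where $Z,Z'$ are finitely generated $\{1\}$-objects.

Choose hyperplanes $U,U'$ of $V$ with $D\le U$ and $D\not\le U'$. For a finitely generated $\hat kH$-module $N$, put

$$
\delta(N)=\det\big(N[1/p]^U\big)-\det\big(N[1/p]^{U'}\big)\in\operatorname{Pic}\hat k[1/p].
$$

The determinants are defined because $\hat k[1/p]$ is regular. We evaluate $\delta$ on each term of (5).

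- We have $\delta(\hat k\otimes_kL)=0$, since both determinants are extended from $k[1/p]$.
- The restriction $Z|_V$ is the image of an idempotent $\varepsilon\in\operatorname{End}(B)[V]$ acting on $B\otimes\mathbb ZV$, for some finitely generated $\hat k$-module $B$. The ring $\operatorname{End}(B)[V]$ is $p$-adically complete, and its augmentation ideal is nilpotent modulo $p$. So this ideal lies in the radical, and $\varepsilon$ is conjugate to its augmentation $\varepsilon_0$. Thus $Z|_V\cong\varepsilon_0B\otimes\mathbb ZV$, which gives $\delta(Z)=0$. Likewise $\delta(Z')=0$.
- As a $V$-set, $H/D$ consists of $p-1$ copies of $V/D$. On each copy, $U$ has $p$ orbits and $U'$ has one. So $\delta(J\otimes\mathbb Z[H/D])=(p-1)^2[J]$.

Hence $s(p-1)^2[J]=0$, and $n\mid s$. The converse is Theorem B.

### 6.2. Unbounded multiplicities over $\mathbb Z$

**The group.** Take $V=\mathbb F_2(\theta)$ of degree greater than $2^d$ over $\mathbb F_2$. Let $D$ be the span of the elements $\theta^{2^i}$ for $0\le i<d$. The products $\theta^{2^i+2^j}$ with $i\le j$ are linearly independent, so multiplication embeds $\operatorname{Sym}^2D$ in $V$.

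Let $t\in T$, and suppose that $u=tu'$ and $v=tv'$ are distinct nonzero elements of $D\cap tD$. Then $uv'=vu'$. Unique factorization in $\operatorname{Sym}D$ gives $u=u'$, so $t=1$. Thus $|D\cap tD|\le2$ for $t\ne1$.

Put $\Gamma=V\rtimes T$ and $G=\Gamma\times C_7$. Then $H=N_G(D)=V\times C_7$, and $\mathfrak X$ consists of subgroups of $D$ of order at most $2$.

**The lattice.** We have $\mathbb Z_2C_7=\mathbb Z_2\times O_1\times O_2$, where $O_1,O_2$ are unramified cubic extensions of $\mathbb Z_2$. Choose distinct hyperplanes $D_1,D_2$ of $D$, and put

$$
L_0=\mathbb Z[V/D_1]\otimes(\mathbb Z_2\oplus O_1)\ \oplus\ \mathbb Z[V/D_2]\otimes O_2.
$$

This is a $D$-projective $\mathbb Z_2H$-lattice.

The $\Gamma$-sets $\Gamma/D_1$ and $\Gamma/D_2$ have the same permutation character. So $\operatorname{Ind}_H^GL_0$ embeds as a full lattice in $\mathbb Q_2[G/D_1]$. Let $M\subset\mathbb Q[G/D_1]$ be the $\mathbb ZG$-lattice with this completion at $2$, and with completion $\mathbb Z_\ell[G/D_1]$ at each odd prime $\ell$. It is $D$-projective, because Higman's criterion can be checked at each completion.

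**The multiplicity.** Suppose that $M^{\oplus s}$ has a correspondent $L$. As in (5), we obtain

$$
(\mathbb Z_2\otimes L)\oplus Z\cong L_0^{\oplus s}\oplus Z'
$$

for finitely generated $\mathfrak X$-projective $\mathbb Z_2H$-modules $Z,Z'$.

For a finitely generated $\mathbb Z_2H$-module $N$, let $\chi_i(N)$ be the character of $V$ on the $O_i$-component of $N[1/2]$, regarded as a vector space over $O_i[1/2]$. Put $\delta=\chi_1-\chi_2$.

We have $\delta(\mathbb Z_2\otimes L)=0$. Indeed, both components are scalar extensions of one $\mathbb Q(\zeta_7)V$-module, and all characters of $V$ are rational.

For $|C|\le2$, the indecomposable $O_iC$-lattices are among the trivial, sign and regular lattices. They induce to cyclic modules over the local ring $O_iV$, and these are indecomposable. Apply the Krull–Schmidt theorem to the $O_i$-components of $Z$ and $Z'$ modulo torsion. It follows that $\delta(Z)$ and $\delta(Z')$ are integral combinations of characters induced from members of $\mathfrak X$. Hence so is $s\,\delta(L_0)$.

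Since $V$ is abelian, induction from $D$ to $V$ is injective on virtual characters. Therefore

$$
s\big(\operatorname{Ind}_{D_1}^D1-\operatorname{Ind}_{D_2}^D1\big)=\sum_{C\in\mathfrak X}\operatorname{Ind}_C^D\psi_C
$$

for some virtual characters $\psi_C$.

Choose $C'\le D_1$ of order $2$ with $C'\not\le D_2$, and take the inner product of both sides with $\operatorname{Ind}_{C'}^D1$. The left side gives $s(2-1)=s$. The term indexed by $C$ on the right gives $|D:CC'|\,\langle\psi_C,1\rangle_{C\cap C'}$, which is divisible by $2^{d-2}$. So $2^{d-2}\mid s$.

### 6.3. Complexes

Place either module $M$ in degree zero. Both this inclusion and the cohomology functor $H^0$ are additive and commute with induction, and their composite is the identity on modules. So $M^{\oplus s}$ has a correspondent in the category of complexes, the homotopy category or the derived category exactly when it has one as a module. This completes the proof of Theorem D. ∎
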